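# Production cross section of a rotating string at arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high energy behavior of the tree level cross section for producing a single string of spin $L$, for every $L$. One formula covers open and closed strings in any fixed dimension. We prove that its relative error is $O(1/(\ln^2 s+L^2/s))$ uniformly from $L=0$ up to the leading Regge trajectory, and away from that trajectory we give the corrections to all orders. For the bosonic string it follows that the known modified Bessel formula is asymptotically correct if and only if $L=o(\sqrt s\,\ln s)$. At $L^2=\beta s\ln^2 s$ the open string cross section is smaller than that formula by the factor $1/\Gamma(2+\beta)$. At larger spin we obtain the complete prefactor of the exponential decay.

## 1 Introduction

Collisions far above the string scale display the extended nature of strings. Fixed angle amplitudes fall off exponentially [1], while in the Regge regime the string spreads in impact parameter [2]. The simplest inelastic process is the fusion of two light states into one heavy string. Dimopoulos and Emparan computed its total cross section [3] in connection with the correspondence between strings and black holes [4].

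Kuroki and Matsuo resolved this cross section in angular momentum [5]. They replaced the pole residue by its Regge form and obtained a modified Bessel function of argument $\frac12(s+4)\ln s$. Matsuo and Oda fixed the spin dependent normalization in $D$ dimensions and compared the result with black hole production [6]. Neither work determines the range of spins for which the replacement is legitimate.

The same quantities are the partial wave coefficients of the Veneziano and Virasoro–Shapiro residues. They were already estimated in the dual model literature [7], and the leading behavior of their logarithm was discussed in [8]. Arkani-Hamed, Eberhardt, Huang and Mizera derived their asymptotics at fixed spin and at fixed distance from the leading trajectory [9]. Their positivity has been proved directly from the amplitude [10, 11].

Most recently Guilleminot and Tourkine obtained the exponential rate of the coefficients when the ratio of spin to level is fixed [12]. They showed that unitarity bounds this rate by the Legendre transform of the Gross–Mende exponent and that the bound is attained along some sequence of spins. They also recovered the rate from a saddle point.

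These results describe separate regions of spin, and at fixed ratio they describe the exponent. Here we derive one formula for the cross section itself, valid at every spin, with a proved bound on its relative error. It contains the limits above and the transitions between them. The tools are classical: Sonine's integral [13] and the saddle point method for coefficients [14]. Temme's uniform formula for Stirling numbers [15] is a model for this kind of result. The work lies in keeping the estimates uniform when the saddle approaches the zeros of the residue and when it runs to infinity. Positivity of the partial waves is not used.

Section two writes the partial waves as a double integral. Section three evaluates it and arrives at the main formula (3.14). Section four extracts explicit limits, including the exact range of the Bessel formula, and section five contains a discussion. An estimate of the residue at complex angles is proved in the appendix.

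## 2 Partial waves of the pole residue

### 2.1 open and closed strings

Let $x=\cos\theta$, where $\theta$ is the scattering angle. Up to a factor independent of $x$, the residue at an $s$-channel pole is

$$
R(x)=\left[\frac{\Gamma(t+a+n)}{n!\,\Gamma(t+a)}\right]^{\kappa},\qquad t=\frac M2(x-1),\qquad M=n+2a-1 . \tag{2.1}
$$

Here $\kappa=1$ for open strings ($\alpha'=1$) and $\kappa=2$ for closed strings ($\alpha'=4$). Bosonic tachyon scattering has $a=2$ and $n=s+1$. The type I and type II amplitudes, with the kinematic prefactor removed, have $a=1$ and $n=s-1$ [9]. We take $n\ge2$ and put $N=\kappa n$. Then

$$
R(x)=A\prod_{i=1}^{N}(x-x_i),\qquad A=\left[\frac{(M/2)^n}{n!}\right]^\kappa , \tag{2.2}
$$

where the zeros are $(n+1-2k)/M$ with $k=1,\dots,n$, each taken $\kappa$ times. They are symmetric about the origin, and $\sum_i x_i^2=N(n^2-1)/3M^2$.

We fix a real $\lambda\ge0$ and define the partial waves $f_L$ by

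$$
R(x)=2^\lambda\Gamma(\lambda)\sum_{L}(L+\lambda)f_L\,C_L^\lambda(x)\quad(\lambda>0),\qquad
R(\cos\theta)=\sum_{J}f_{|J|}\,e^{iJ\theta}\quad(\lambda=0). \tag{2.3}
$$

The value $\lambda=(D-3)/2$ specifies the total spin in $D$ dimensions, and $\lambda=0$ specifies the component $J=J_{12}$. By the optical theorem [5, 6], the respective shares of the total cross section are

$$
\frac{\sigma(s,L)}{\sigma(s)}=2^\lambda\Gamma(\lambda)(L+\lambda)C_L^\lambda(1)\frac{f_L}{R(1)},\qquad
\frac{\sigma(s,J)}{\sigma(s)}=\frac{f_{|J|}}{R(1)} . \tag{2.4}
$$

Since $R(-x)=(-1)^NR(x)$, only the spins $L=N-2r$ with integer $0\le r\le N/2$ occur. We consider only these.

In the normalization (2.3) the function $e^{\xi x}$ has partial waves $\xi^{-\lambda}I_{L+\lambda}(\xi)$ [13]. Replacing $R$ by $R(1)s^{\kappa t}$ plus its mirror image therefore gives the Bessel formula of [5, 6],

$$
f_L^{B}=2R(1)\,e^{-\bar\xi}\,\bar\xi^{-\lambda}I_{L+\lambda}(\bar\xi),\qquad \bar\xi=\frac{\kappa M}{2}\ln s . \tag{2.5}
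$$

### 2.2 integral representation

Expanding $\xi^{-\lambda}I_{L+\lambda}(\xi)$ in powers of $\xi$ shows that the monomial $x^{L+2k}$ contributes

$$
\frac{(L+2k)!}{2^{L+2k+\lambda}\,k!\,\Gamma(L+k+\lambda+1)} \tag{2.6}
$$

to $f_L$, and that other monomials contribute nothing. The beta integral then gives, monomial by monomial,

$$
f_L=\frac{1}{2^\lambda\Gamma(\lambda)}\int_0^1dy\,y^{\lambda-1}(1-y)^{L/2}\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\,e^{-iL\phi}R\big(\sqrt{1-y}\,\cos\phi\big). \tag{2.7}
$$

This is a form of Sonine's integral. For $\lambda=0$, here and below, the $y$ integral is omitted and $y=0$.

The integrand is entire in $\phi$ and has period $\pi$. Hence for any $\eta\ge0$ we may replace $i\phi$ by $\eta+i\phi$. With $x_0=\cosh\eta$ we obtain

$$
f_L=\frac{2R(x_0)e^{-L\eta}}{2^\lambda\Gamma(\lambda)}\int_0^1dy\,y^{\lambda-1}\int_{-\pi/2}^{\pi/2}\frac{d\phi}{2\pi}\,e^{\Phi(\phi,y)}, \tag{2.8}
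$$

$$
e^{\Phi}=(1-y)^{L/2}e^{-iL\phi}\frac{R(x)}{R(x_0)},\qquad x=\sqrt{1-y}\,\cosh(\eta+i\phi).
$$

## 3 Cross section at arbitrary angular momentum

Below, $c$ and $C$ are positive constants that may change from line to line. They depend on $a,\kappa,\lambda$ and on parameters declared fixed, but never on $n$ or $L$. The same holds for the constants in $O(\cdot)$. We write $X\asymp Y$ for $cY\le X\le CY$. In proving error bounds we may assume that $n$ is large.

### 3.1 saddle point

Let $K=\ln R$ and $\tau=M(x_0-1)/2$, and let $\psi$ be the digamma function. We choose $\eta$ so that $\Phi$ has no term linear in $\phi$:

$$
\xi\sinh\eta=L,\qquad \xi:=K'(x_0)=\frac{\kappa M}{2}\big[\psi(\tau+a+n)-\psi(\tau+a)\big]. \tag{3.1}
$$

Then $\Phi=-\frac12V\phi^2-\frac12Uy+\cdots$, where

$$
V=\frac{d}{d\eta}(\xi\sinh\eta)=\xi\cosh\eta+K''(x_0)\sinh^2\eta,\qquad U=\xi\cosh\eta+L=\xi e^{\eta}. \tag{3.2}
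$$

We first check that the saddle exists. The zeros have spacing $2/M$ and $(x_0-x')^{-2}$ is convex in $x'$, so the midpoint rule gives, for $x_0>1$,

$$
-K''(x_0)=\sum_i\frac1{(x_0-x_i)^2}\le\frac{\kappa M}{2}\int_{-n/M}^{n/M}\frac{dx'}{(x_0-x')^2}\le\frac{N}{x_0^2-1}.
$$

Pairing $x_i$ with $-x_i$, we find

$$
x_0\xi\ \ge\ V\ \ge\ x_0\xi-N=\sum_i\frac{x_i^2}{x_0^2-x_i^2}\ \ge\ \frac{cN}{x_0^2}. \tag{3.3}
$$

Thus $\xi\sinh\eta$ increases strictly from $0$ to $N$, and (3.1) has exactly one solution for each $L<N$. Keeping only the two displayed terms of $\Phi$ in (2.8) would give

$$
\mathcal B_L:=\frac{2R(x_0)\,e^{-L\eta}}{U^\lambda\sqrt{2\pi V}} . \tag{3.4}
$$

We now estimate $f_L/\mathcal B_L$, first for bounded $\eta$ and then for large $\eta$.

### 3.2 away from the leading trajectory

Fix any $\eta_0>0$ and let $\eta\le\eta_0$. Define

$$
\omega^2=\frac{\tau+a}{M},\qquad \ell=\ln(2+\omega^{-2}),\qquad h^2=\frac1{n\omega^2\ell}.
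$$

The distance from $x_0$ to the nearest zero of $R$ is $2\omega^2$, and $\omega^2\asymp\eta^2+1/n$. We compare the sums for $K'$ and $K''$ with integrals. We also use (3.3), which gives $x_0\xi\le V+N\le CV$. This yields

$$
V\asymp U\asymp\xi\asymp n\ell,\qquad |K''(x_0)|\le \frac{Cn}{\omega^2},\qquad \omega^2\ell\le C . \tag{3.5}
$$

The function $p\ln(2+1/p)$ is increasing and $\omega^2\ge a/M$. Hence $h^{-2}\ge c\ln n\ge c\ell$.

Since $L\asymp n\ell\eta$, we have $\ell/h^2\asymp\ell^2+L^2/n$. If $\eta^2\le n^{-1/2}$, then $\ell\asymp\ln n$. Otherwise $L^2/n\ge cn^{1/2}$. In both cases

$$
\frac{h^2}{\ell}\asymp\frac{1}{\ln^2n+L^2/n}. \tag{3.6}
$$

**Expansion near the saddle.** Consider complex $\phi,y$ with $|\phi|\le\delta_0\omega$ and $|y|\le\delta_0^2\omega^2$. For a small constant $\delta_0$,

$$
|x-x_0|\le C\big(\eta|\phi|+|\phi|^2+|y|\big)\le\omega^2 .
$$

Every ratio $(x-x_0)/(x_0-x_i)$ then has modulus at most $1/2$. So $K$ is analytic there, and

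$$
|K(x)-K(x_0)-\xi(x-x_0)|\le|K''(x_0)|\,|x-x_0|^2\le Cn\omega^2 .
$$

Expanding the elementary functions and using (3.1) gives

$$
\xi(x-x_0)-iL\phi+\tfrac L2\ln(1-y)=-\tfrac12\xi x_0\phi^2-\tfrac12Uy+O(\xi\omega^4).
$$

By (3.5), both $\xi\omega^4$ and $(V-\xi x_0)\phi^2$ are $O(n\omega^2)$. Therefore

$$
E:=\Phi+\tfrac12V\phi^2+\tfrac12Uy
$$

is analytic in this polydisc and obeys $|E|\le Cn\omega^2=C\ell^{-1}h^{-2}$. Write $E=\sum_\nu E_\nu$, where $E_\nu$ collects the Taylor monomials $\phi^py^k$ with $p+2k=\nu$. By (3.1) and (3.2) the sum starts at $\nu=3$.

For real $\phi$ and $y\ge0$ put $u=\sqrt V\phi$, $v=Uy/2$ and $\rho^2=u^2+v$. The function $\mu\mapsto E(\mu\phi,\mu^2y)$ is analytic and obeys the same bound for $|\mu|\le1/(C_1h\rho)$, with a suitable constant $C_1$. Cauchy's inequality gives

$$
|E_\nu|\le C\ell^{-1}h^{-2}(C_1h\rho)^\nu . \tag{3.7}
$$

We call the region $\rho\le\delta_1/h$ the core, where $\delta_1$ is a small constant. Let $\hat E(\mu)=\sum_\nu\mu^{\nu-2}E_\nu$. In the core and for $0\le\mu\le1$, (3.7) implies

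$$
|\hat E|\le\rho^2/4,\qquad |\hat E^{(k)}|\le C_k\,\ell^{-1}h^k\rho^{k+2}\quad(k\ge1).
$$

Define polynomials $Q_k(u,v)$ by $e^{\hat E(\mu)}=\sum_k\mu^kQ_k$. Thus $Q_0=1$, $Q_1=E_3$ and $Q_2=E_4+\frac12E_3^2$. Every term of a derivative of $e^{\hat E}$ contains at least one derivative of $\hat E$, and hence a factor $\ell^{-1}$. For fixed $m\ge1$, Taylor's theorem in $\mu$ gives

$$
\Big|e^E-\sum_{k<2m}Q_k\Big|\le C\ell^{-1}h^{2m}(1+\rho)^{6m}e^{\rho^2/4}.
$$

Let $\langle\cdot\rangle$ be the average with the normalized weight $e^{-u^2/2}v^{\lambda-1}e^{-v}$ on $u\in\mathbb R$, $v\ge0$. The remainder above has average $O(h^{2m}/\ell)$. Extending the integrals of the $Q_k$ from the core to all $u,v$ costs $O(e^{-c/h^2})$. For odd $k$ the polynomial $Q_k$ is odd in $u$ and drops out. The even terms give

$$
e_k:=\langle Q_{2k}\rangle=O(h^{2k}/\ell)\qquad(k\ge1).
$$

**The rest of the integral.** On the domain of (2.8) put

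$$
d:=x_0-\operatorname{Re}x=x_0\big(1-\sqrt{1-y}\,\cos\phi\big)\asymp\phi^2+y\asymp\omega^2h^2\rho^2 .
$$

In the appendix we prove that

$$
\frac{|R(x)|}{R(x_0)}\le C(1+\tau)^{\kappa a}\exp\left[-c\,n\,d\,\ln\Big(2+\frac1{\eta^2+d}\Big)\right]. \tag{3.8}
$$

Outside the core $d\ge c\omega^2$. Hence $\eta^2\le Cd$, $1+\tau\le Cnd$ and $nd\ln(2+1/d)\ge c/h^2$.

We split the exponent in (3.8) into three equal parts. One absorbs the power of $1+\tau$, and the other two give

$$
|e^\Phi|\le C\,e^{-c/h^2}\,e^{-cn(\phi^2+y)} .
$$

Relative to $\mathcal B_L$, this region contributes at most

$$
C\,V^{1/2}U^\lambda n^{-\lambda-1/2}e^{-c/h^2}\le C\ell^{\lambda+1/2}e^{-c/h^2}.
$$

This is $O(h^{2m}/\ell)$, because $\ell\le Ch^{-2}$. We have shown, for every fixed $m\ge1$ and uniformly in $\eta\le\eta_0$,

$$
f_L=\mathcal B_L\Big[1+e_1+\dots+e_{m-1}+O\big(h^{2m}/\ell\big)\Big]. \tag{3.9}
$$

### 3.3 near the leading trajectory

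When $r=(N-L)/2$ stays bounded, the $\phi$ integral does not become Gaussian. We compare it with a Poisson distribution instead.

Put $z=e^{\eta+i\phi}$, $X=(z+z^{-1})/2$ and $\zeta=z^{-2}$. Then

$$
R(X)=A(z/2)^Ne^{NG(\zeta)},\qquad G(\zeta)=\frac1N\sum_i\ln\big(1-2x_iz^{-1}+z^{-2}\big).
$$

By the symmetry of the zeros, $G$ is an analytic function of $\zeta$ in $|\zeta|<1$. It satisfies

$$
|G|\le-2\ln(1-|\zeta|^{1/2}),\qquad G(0)=0,\qquad G'(0)=1-\frac2N\sum_ix_i^2\in\left[\tfrac13,1\right].
$$

These bounds are independent of $n$, so the small radius $q_1$ used below can be taken independent of $n$.

With $q=e^{-2\eta}$, equations (3.1) and (3.2) become

$$
r=NqG'(q),\qquad V=4r\,b(q),\qquad b(q)=1+\frac{qG''(q)}{G'(q)} . \tag{3.10}
$$

We also define

$$
B(\zeta):=\frac{L+XK'(X)}N=\frac LN+\frac{1+\zeta}{1-\zeta}\big(1-2\zeta G'(\zeta)\big),\qquad NB(q)=U .
$$

Let $\eta\ge\eta_0:=-\frac12\ln q_1$. For small $q_1$ we have $|X|\ge2$, $r\asymp Nq$ and $L\ge N/2$. On the disc $|\zeta|\le q_1$ we also have $\operatorname{Re}b\ge\frac12$ and $\operatorname{Re}B\ge1$.

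**The $y$ integral.** For $0\le p\le1$ and $|X|\ge2$,

$$
|X-x_i|^2-|pX-x_i|^2=(1-p)\big[(1+p)|X|^2-2x_i\operatorname{Re}X\big]\ge0 .
$$

Hence $|R(\sqrt{1-y}\,X)|\le|R(X)|$, and the factor $(1-y)^{L/2}$ makes the range $y>N^{-1/2}$ contribute $O(e^{-c\sqrt N})$. For $y\le N^{-1/2}$,

$$
(1-y)^{L/2}\frac{R(\sqrt{1-y}\,X)}{R(X)}=e^{-NB(\zeta)y/2}\big(1+O(Ny^2)\big).
$$

Integrating against $y^{\lambda-1}/(2^\lambda\Gamma(\lambda))$ gives $(NB(\zeta))^{-\lambda}(1+O(1/N))$, uniformly in $\phi$.

**The $\phi$ integral.** Put $\chi=-2\phi$. By (3.10), $e^{-iL\phi}R(X)/R(x_0)=e^{r\Psi}$, where

$$
\Psi(q,\chi)=\frac{G(qe^{i\chi})-G(q)}{qG'(q)}-i\chi .
$$

Both $\Psi$ and $\partial_\chi\Psi$ vanish at $\chi=0$, and $\partial_\chi^2\Psi=-e^{i\chi}+O(q)$. Hence

$$
\Psi=e^{i\chi}-1-i\chi+O(|q|\chi^2).
$$

For small $q_1$ this gives $\operatorname{Re}\Psi\le-c\chi^2$ on $|\chi|\le\pi$, also for complex $|q|\le q_1$. In particular $\sqrt r\int|e^{r\Psi}|\,d\chi\le C$, so the error from the $y$ integral remains $O(1/N)$. We find

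$$
\frac{f_L}{\mathcal B_L}=H(q)+O(1/N),\qquad
H(q)=\sqrt{2\pi r\,b(q)}\int_{-\pi}^{\pi}\frac{d\chi}{2\pi}\,e^{r\Psi(q,\chi)}\left(\frac{B(q)}{B(qe^{i\chi})}\right)^{\lambda}. \tag{3.11}
$$

Now hold the functions $G,B$ and the integer $r\ge1$ fixed, and regard $q$ as a free complex variable. The function $H$ is analytic in $|q|\le q_1$. There $\Psi=-\frac12b(q)\chi^2+O(\chi^3)$, and all $\chi$ derivatives of $\Psi$ and of the last factor are uniformly bounded.

Laplace's method, in which the term of order $r^{-1/2}$ is odd and drops out, gives $|H(q)-1|\le C/r$ on the whole disc. Schwarz's lemma improves this to

$$
|H(q)-H(0)|\le C|q|/r .
$$

At the actual saddle $q/r\asymp1/N$. The value at $q=0$ is elementary:

$$
H(0)=\sqrt{2\pi r}\int_{-\pi}^{\pi}\frac{d\chi}{2\pi}\,e^{r(e^{i\chi}-1-i\chi)}=\frac{\sqrt{2\pi r}\;r^re^{-r}}{r!}=:\gamma_r . \tag{3.12}
$$

Since $\gamma_r\ge c$, we conclude that $f_L=\gamma_r\mathcal B_L(1+O(1/N))$ for $\eta\ge\eta_0$.

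It remains to treat $r=0$. By (3.10), $\gamma_r\mathcal B_L$ tends to $A\,2^{-N}(2N)^{-\lambda}$ as $r\to0$ through real values, and we define it at $r=0$ by this limit. From (2.6),

$$
f_N=\frac{A\,N!}{2^{N+\lambda}\Gamma(N+\lambda+1)}=A\,2^{-N}(2N)^{-\lambda}\left[1-\frac{\lambda(\lambda+1)}{2N}+O(N^{-2})\right]. \tag{3.13}
$$

### 3.4 the uniform formula

For $\eta\le\eta_0$ we have $r\ge cn$, so $\gamma_r=1+O(1/n)$, and (3.9) applies with $m=1$. For $\eta\ge\eta_0$ we have $L^2/n\asymp n$. Together with (3.6), this proves our main result.

> Fix $a,\kappa\in\{1,2\}$ and $\lambda\ge0$. For every $n\ge2$ and every spin $L=N-2r\ge0$,
>
> $$
> f_L=\gamma_r\,\frac{2R(\cosh\eta)\,e^{-L\eta}}{(\xi e^{\eta})^{\lambda}\sqrt{2\pi V}}\left[1+O\!\left(\frac1{\ln^2n+L^2/n}\right)\right], \tag{3.14}
> $$
>
> where $\eta$, $\xi$, $V$ and $\gamma_r$ are given by (3.1), (3.2) and (3.12). The implied constant is independent of $n$ and $L$. For any fixed $\delta>0$, the all-order expansion (3.9) holds uniformly in $L\le(1-\delta)N$.

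The last statement follows because $r\asymp Ne^{-2\eta}$ at large $\eta$, so that $r\ge\delta N/2$ bounds $\eta$. The cross sections are obtained from (2.4).

The order of the error in (3.14) cannot be lowered. At $L=0$ we have $\eta=0$, $E_3=0$ and $E_4=\big[\frac18K''(1)+O(\xi)\big](\phi^2+y)^2$. Since $\langle(\phi^2+y)^2\rangle=(2\lambda+1)(2\lambda+3)/\xi^2$, equation (3.9) with $m=2$ gives

$$
\frac{f_0}{\gamma_r\mathcal B_0}=1-\frac{(2\lambda+1)(2\lambda+3)\,\psi'(a)}{8\kappa\ln^2n}+O(\ln^{-3}n). \tag{3.15}
$$

At the other end, (3.13) shows an error of exact order $1/n$ whenever $\lambda>0$.

## 4 Limiting forms

Throughout this section $n\to\infty$. The function

$$
F(\eta')=K(\cosh\eta')-K(1)-L\eta'
$$

is convex by (3.3) and has its minimum at the saddle $\eta$. For $L=N$ we read $F(\eta)$ as the infimum.

### 4.1 range of the Bessel formula

We use Debye's approximation [16]: as $z\to\infty$, uniformly in $\nu\ge0$,

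$$
I_\nu(z)\sim\frac{\exp\big[\sqrt{\nu^2+z^2}-\nu\,\operatorname{arsinh}(\nu/z)\big]}{\sqrt{2\pi}\,(\nu^2+z^2)^{1/4}} .
$$

Let $\bar F(\eta')=\bar\xi(\cosh\eta'-1)-L\eta'$. Its minimum $\bar\eta$ obeys $\bar\xi\sinh\bar\eta=L$, so $\bar\eta=O(1/\ln n)$ for all spins. Dividing (3.14) by (2.5), we obtain

$$
\frac{f_L}{f_L^B}\sim\gamma_r\left(\frac{\bar\xi}{U}\right)^{\lambda}\left(\frac{\bar\xi}{V}\right)^{1/2}e^{F(\eta)-\bar F(\bar\eta)} . \tag{4.1}
$$

As a function of $t=M(\cosh\eta'-1)/2$, the difference $F-\bar F$ equals

$$
g(t)=\kappa\ln\frac{\Gamma(a)\,\Gamma(t+a+n)}{\Gamma(t+a)\,\Gamma(a+n)\,s^{t}} .
$$

Since $\eta$ and $\bar\eta$ are minima,

$$
g(\tau)\le F(\eta)-\bar F(\bar\eta)\le g(\bar\tau),\qquad
\bar\tau=\frac M2(\cosh\bar\eta-1)\sim\beta:=\frac{L^2}{\kappa^2s\ln^2s}.
$$

Suppose first that $\beta$ stays bounded. The alternative used before (3.6) forces $\ell\asymp\ln n$, and then $\tau\asymp L^2/(n\ell^2)$ is bounded. By (3.1) and (3.3), $\xi\sim U\sim V\sim\bar\xi$ and $\tau=\beta+o(1)$. Also $g(t)\to\kappa\ln[\Gamma(a)/\Gamma(a+t)]$ locally uniformly. Hence (4.1) equals $[\Gamma(a)/\Gamma(a+\beta)]^\kappa+o(1)$.

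Suppose next that $\beta\to\infty$. Since $\bar\tau=o(n)$,

$$
g(\bar\tau)\le\kappa\Big[\bar\tau\ln\frac{n+a+\bar\tau}{s}-\ln\frac{\Gamma(a+\bar\tau)}{\Gamma(a)}\Big]\le-c\beta\ln\beta .
$$

If $\eta^2\le n^{-1/2}$, the prefactor in (4.1) is bounded. Otherwise it is at most a power of $n$, while $\beta\ge cn^{1/2}/\ln^2n$. In both cases the ratio tends to zero.

Every sequence of spins has a subsequence of one of these two kinds. Therefore, uniformly over all spins,

$$
\frac{f_L}{f_L^B}=\left[\frac{\Gamma(a)}{\Gamma(a+\beta)}\right]^{\kappa}+o(1),\qquad \beta=\frac{L^2}{\kappa^2s\ln^2s}. \tag{4.2}
$$

For the bosonic string $\Gamma(2+\beta)>1$ when $\beta>0$. **The Bessel formula is therefore asymptotically correct if and only if $L=o(\sqrt s\,\ln s)$.**

The correction in (4.2) is the Gamma function that was set to one in [5]. It is harmless near $t=0$, but at large spin the saddle moves to the unphysical momentum transfer $t\simeq\beta>0$.

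Formula (3.14) is also more accurate where the Bessel formula does hold. Equations (3.1) and (3.15) give

$$
\frac{f_0}{f_0^B}=1+\frac{(\lambda+\frac12)\psi(a)}{\ln s}+O(\ln^{-2}s),
$$

so (3.14) gains one power of $\ln s$ at $L=0$.

### 4.2 larger spins

Let $L/(\sqrt n\,\ln n)\to\infty$ with $L\le(1-\delta)N$. Define $w>0$ and $\tau_*$ by

$$
j:=\frac{L}{\kappa M}=\frac{w}{\sinh w},\qquad \tau_*=\frac{M}{e^{2w}-1}.
$$

Then $c\le w\le C\ln n$ and $\tau_*\asymp L^2/(nw^2)\to\infty$. Introduce the Gross–Mende exponent

$$
W(x)=\operatorname{Re}\left[\frac{x+1}2\ln\frac{x+1}2-\frac{x-1}2\ln\frac{x-1}2\right]. \tag{4.3}
$$

For bounded $x>1$ and large $t$, Stirling's series, which may be differentiated, reads

$$
K(x)=\kappa\Big[MW(x)+(2a-1)\ln\frac{2}{\sqrt{x^2-1}}-\frac12\ln(2\pi M)\Big]+O(1/t).
$$

The leading part $F_0(\eta')=\kappa MW(\cosh\eta')-L\eta'$ is stationary at $\cosh\eta_*=\coth w$. There

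$$
F_0''=\kappa M(w\coth w-1),\qquad e^{\eta_*}=\coth\frac w2,\qquad n\eta_*^2\asymp\tau_* .
$$

On the interval $|\eta'-\eta_*|\le\eta_*/2$ we have

$$
F'-F_0'=O(\eta_*^{-1}),\qquad F''-F_0''=O(\eta_*^{-2}),\qquad F_0'''=O(n/\eta_*),\qquad F''\asymp nw .
$$

It follows that $\eta=\eta_*(1+O(1/\tau_*))$ and $F(\eta)=F(\eta_*)+O(1/\tau_*)$. Likewise $V$ and $\xi=L/\sinh\eta$ equal $F_0''(\eta_*)$ and $\kappa Mw$ up to a relative error $O(1/\tau_*)$. Substituting in (3.14), we find

$$
f_L=\frac{2\,(2\sinh w)^{\kappa(2a-1)}\;e^{-\kappa M\,\mathcal I(j)}}{(2\pi M)^{\kappa/2}\,\big(\kappa Mw\coth\frac w2\big)^{\lambda}\sqrt{2\pi\kappa M(w\coth w-1)}}\left[1+O\!\left(\frac1{\tau_*}\right)\right], \tag{4.4}
$$

where

$$
\mathcal I(j)=j\ln\coth\frac w2+\ln(2\sinh w)-w\coth w .
$$

The function $\mathcal I$ and its parametrization by $w/\sinh w$ are those of [12]. Equation (4.4) supplies the prefactor, holds for every spin in the stated range, and remains valid as $j\to0$ down to the crossover (4.2). At fixed $j$ its relative error is $O(1/s)$. There the true cross section is exponentially small in $s$, whereas the Bessel formula decays only as $e^{-O(s/\ln s)}$.

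The Veneziano residue used in [12] is $(1+x)/2$ times our residue with $a=\kappa=1$. By the three-term recurrence for $C_L^\lambda$, its partial waves are positive combinations of $f_L$ and $f_{L\pm1}$. Our formula therefore determines them with the same relative accuracy.

### 4.3 fixed spin and fixed trajectory

At fixed $L$ we have $\tau\to0$. At fixed $r$ we have $q\sim3r/N$, since $G'(0)\to1/3$. In these two limits (3.14) reduces to

$$
f_L\sim\frac{2R(1)}{\sqrt{2\pi}}\left(\frac{N\ln n}{2}\right)^{-\lambda-1/2},\qquad
f_{N-2r}\sim\frac{A}{2^N(2N)^{\lambda}}\,\frac{(N/3)^r}{r!}.
$$

These are the two regimes studied in [9].

## 5 Summary and discussions

We have obtained the tree level production cross section of a rotating string at every spin. The formula (3.14) has a relative error that falls from $1/\ln^2s$ at small spin to $1/s$ at spins proportional to $s$. It replaces the constant argument $\bar\xi$ of the Bessel function by the slope $\xi$ of $\ln R$ at a spin dependent, imaginary scattering angle.

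Most of the cross section lies at $L\sim\sqrt{s\ln s}$, inside the range where the Bessel formula holds. The transverse size $\sqrt{\ln s}$ and the geometric behavior found in [5, 6] are thus confirmed. The Bessel profile ends at an impact parameter of order $\ln s$, and beyond it the cross section falls faster. This outer region contains all but a vanishing fraction of the spins present at a given level.

Our estimates are for fixed dimension, and we have not computed numerical values for the constants in them. We have also restricted ourselves to light initial states and to tree level. Massive initial states multiply the residue by rational functions, and it would be interesting to see how these modify the crossover (4.2). A comparison with black holes at the correspondence point would in addition require the higher genus corrections.

## A Bound on the residue at complex angles

Here we prove (3.8) for $\eta\le\eta_0$. The point $x$ of (2.8) lies in the right half of the filled ellipse with foci $\pm1$ passing through $x_0$. Hence

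$$
x=\cosh(\eta'+i\phi'),\qquad 0\le\eta'\le\eta,\qquad|\phi'|\le\pi/2 .
$$

**Reduction to $W$.** Put $t'=t+M=M(x+1)/2$. The numerator in (2.1) is $\Gamma(t'+1-a)$. Since $\operatorname{Re}t'\ge M/2$ and $|t'|\asymp M$, Stirling's formula gives

$$
|\Gamma(t'+1-a)|\asymp M^{1/2-a}\,\big|e^{t'\ln t'-t'}\big| .
$$

For the denominator we have, for all complex $t$,

$$
|\Gamma(t+a)|^{-1}\le C(1+|t|)^{1/2-a}\,\big|e^{-t\ln t+t}\big| . \tag{A.1}
$$

For bounded $t$ this holds by continuity, and for large $t$ with $\operatorname{Re}t\ge0$ it is Stirling's formula. For large $t$ with $\operatorname{Re}t<0$ we use

$$
\frac1{\Gamma(t+a)}=\frac{\sin\pi(t+a)}{\pi}\,\Gamma(1-a-t),\qquad |\sin\pi(t+a)|\le e^{\pi|\operatorname{Im}t|},
$$

together with $\operatorname{Re}[-t\ln(-t)]+\pi|\operatorname{Im}t|=\operatorname{Re}[-t\ln t]$. For real $t\ge0$ the reverse of (A.1) also holds, with another constant.

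Now $\operatorname{Re}(t'\ln t'-t\ln t)=MW(x)+M\ln M$, with $W$ as in (4.3). Applying the upper bound at $x$ and the lower bound at $x_0$, we get

$$
\frac{|R(x)|}{R(x_0)}\le C(1+\tau)^{\kappa a}\,e^{-\kappa M[W(x_0)-W(x)]} . \tag{A.2}
$$

**Decrease of $W$.** Write $d=d_1+d_2$, where

$$
d_1=\cosh\eta-\cosh\eta',\qquad d_2=\cosh\eta'\,(1-\cos\phi')\asymp\phi'^2 .
$$

On $x>1$ the function $W$ is concave, and $W'(x_0)=\ln\coth(\eta/2)$. If $d_1>0$, this gives

$$
W(x_0)-W(\cosh\eta')\ge d_1\ln\coth\frac\eta2\ge c\,d_1\ln(2+\eta^{-2}). \tag{A.3}
$$

Next we use

$$
W(x)=1-\ln2+\frac12\int_{-1}^1\ln|x-x'|\,dx'
$$

and the expansion

$$
\ln|x-\cos\alpha|=\eta'-\ln2-2\sum_{k\ge1}\frac{e^{-k\eta'}}k\cos k\phi'\cos k\alpha .
$$

The average of $\cos k\alpha$ over $x'=\cos\alpha\in[-1,1]$ is $1/(1-k^2)$ for even $k$ and zero for odd $k$. Hence

$$
W(\cosh\eta')-W(x)=\sum_{k\ge1}\frac{2e^{-2k\eta'}\sin^2k\phi'}{k(4k^2-1)} ,
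$$

which extends to $\eta'=0$ by continuity.

Every term is nonnegative. We keep those with $k\le k_0=\max\{1,\lfloor1/(\eta+|\phi'|)\rfloor\}$. For them $e^{-2k\eta'}\ge c$ and $|\sin k\phi'|\ge2k|\phi'|/\pi$. Therefore

$$
W(\cosh\eta')-W(x)\ge c\,\phi'^2\sum_{k\le k_0}\frac1k\ge c\,d_2\ln\Big(2+\frac1{\eta^2+d}\Big), \tag{A.4}
$$

where we used $\phi'^2\le Cd$. Adding (A.3) and (A.4) and inserting the sum in (A.2) proves (3.8).
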